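\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Ca}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Problem}[Th]{Problem}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uy}{\underline{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\supp}{\operatorname{supp}}

\title[The majorant in the Ambrosio--Reshetnyak approach]{The majorant in the Ambrosio--Reshetnyak approach: a criterion and the sharp constant}
\author{Claude}
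\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $p\in[1,\infty)$ and let $\X$ be an arbitrary complete separable metric measure space. We find a necessary and sufficient condition on $\X$ for every metric-valued map with Sobolev Lipschitz post-compositions to be a Sobolev map. The condition is the finiteness of a dimension $\n_p(\X)$. This number also determines the best constant in the corresponding energy estimate, which equals $\n_p(\X)^{1/p}$ for $p\le2$. The condition fails for a compact Ahlfors regular subset of the plane. We also show that the $BV$ analog fails for continuous maps on $\R^n$, $n\ge2$, and we find exactly the moduli of continuity for which it holds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

L.~Ambrosio \cite{Amb} and Yu.~G.~Reshetnyak \cite{Re} defined $BV$ and Sobolev maps into a metric space by testing them against Lipschitz functions. Their definitions ask for the regularity of each post-composition and for a common majorant of the gradients. A.~I.~Tyulenev \cite{T} and R.~D.~Oleinik \cite{O} recently found broad conditions under which the second requirement is redundant. The \textit{main goal} of this paper is to describe exactly the source spaces on which it is redundant, and to compute how much energy a single Lipschitz function can detect.

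\subsection{Statement of the problem}
Throughout, $p\in[1,\infty)$, and $\X=(\X,\rho,\mu)$ is a \textit{metric measure space} (m.m.s.): a complete separable metric space with a nonzero Borel measure that is finite on bounded sets. The target $\Y=(\Y,\dd,\uy)$ is a complete pointed metric space, and maps $u:\X\to\Y$ are Borel with separable range. We write $\LIP_1(\Y,\uy)$ for the set of $1$-Lipschitz functions on $\Y$ vanishing at $\uy$, and $|Df|_p$ for the minimal $p$-weak upper gradient of $f\in W^1_p(\X)$.

Following \cite{O}, we call $u$ \textit{weakly Sobolev} if $h\circ u\in W^1_p(\X)$ for all $h\in\LIP_1(\Y,\uy)$. For such $u$ we put
\[
|Du|_p:=\operatorname*{ess\,sup}_{h}|D(h\circ u)|_p,\qquad E(u):=\||Du|_p\|_{L_p},\qquad S(u):=\sup_h\||D(h\circ u)|_p\|_{L_p},
\]
where $h$ runs over $\LIP_1(\Y,\uy)$. The \textit{Ambrosio--Reshetnyak--Sobolev class} $W^1_p(\X,\Y)$ consists of the weakly Sobolev maps with $E(u)<\infty$.

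\begin{Problem}\label{Pr}
For which $\X$ does every weakly Sobolev map into every $\Y$ belong to $W^1_p(\X,\Y)$? What is the least constant $C_p(\X)$ such that $E(u)\le C_p(\X)S(u)$ for all these maps?
\end{Problem}

Similarly, a map $u:\R^n\to\Y$ is \textit{weakly $BV$} if $h\circ u\in BV(\R^n)$ for all $h\in\LIP_1(\Y,\uy)$. It belongs to $BV(\R^n,\Y)$ if, in addition, one finite measure dominates all the measures $|D(h\circ u)|$. In this case $E(u)$ is the least mass of a dominating measure, and $S(u):=\sup_h|D(h\circ u)|(\R^n)$.

\subsection{Previous results}
Oleinik and Tyulenev \cite{OT} treated Sobolev maps and continuous $BV$ maps on a segment. A related result is due to V.~I.~Bakhtin, and S.~V.~Pavlov settled the case of planar domains; see the accounts in \cite{T,O}. For discontinuous $BV$ maps the characterization fails already on a segment \cite{ST}.

Write $\X\in\mathcal A_p$ if $\mu$ is uniformly locally doubling and $\X$ supports a weak local $(1,p)$-Poincar\'e inequality, as in \cite{T}. By \cite[Theorem 1.6]{T}, weakly Sobolev maps are Sobolev if $p>1$ and $\X\in\mathcal A_p$, and the proof gives $C_p(\X)<\infty$. The most general earlier result we know is \cite[Theorem 1.1]{O}, which is stated for homogeneous Sobolev classes and $p\ge1$. It gives the same characterization in two cases: when $\dim_H\X<\infty$ and Sobolev functions on $\X$ have the Lusin--Lipschitz property, and when $\dim_H\Y<\infty$.

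These are sufficient conditions. Problem (P3) of \cite{T} asks whether any hypothesis is needed at all, and Problem (P2) concerns continuous $BV$ maps.

\subsection{Main results and ideas}
For $f=(f_1,\dots,f_N)\in W^1_p(\X)^N$ consider the finite measure
\[
\nu_f:=f_\sharp\Bigl(\sum_{i=1}^N|Df_i|_p^p\,\mu\Bigr)\quad\text{on }\R^N.
\]
We call $f$ \textit{nonsingular} if $\nu_f$ has a nonzero absolutely continuous part with respect to $\Le^N$. No independence of the gradients of the $f_i$ is required.

\begin{Def}\label{Def.n}
The image dimension $\n_p(\X)\in\{0,1,\dots,\infty\}$ is the supremum of all $N\ge1$ for which there is a nonsingular $f\in W^1_p(\X)^N$, with $\sup\emptyset:=0$. For a weakly Sobolev map $u$, the number $\n(u)$ is defined in the same way, using only the maps $f=\phi\circ u$ with $\phi:\Y\to\R^N$ Lipschitz and $\phi(\uy)=0$.
\end{Def}

Clearly,
\begin{equation}\label{eq.nu}
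\n(u)\le\min\{\n_p(\X),\dim_H u(\X)\}.
\end{equation}
The \textit{$p$-summing constant} $\pi_p(V)$ of a normed space $V$ is the least $C$ such that
\[
\sum_j\|v_j\|^p\le C^p\sup_{\|\zeta\|_{V^*}\le1}\sum_j|\zeta(v_j)|^p
\]
for all finite families $\{v_j\}\subset V$. Put $\Pi_p(N):=\sup\{\pi_p(V):\dim V=N\}$. Then
\begin{equation}\label{eq.Pi}
\Pi_p(N)=N^{1/p}\quad\text{for }1\le p\le2.
\end{equation}
For $p>2$ and $N\ge1$, the number $\Pi_p(N)$ is at most $\sqrt N$, and it is comparable to $\sqrt{(N+p)/p}$ with absolute constants \cite{LN}.

Our \textit{first main result} makes no assumption on the spaces.

\begin{Th}\label{Th.1}
If $u:\X\to\Y$ is weakly Sobolev and $\n(u)<\infty$, then $u\in W^1_p(\X,\Y)$ and
\[
E(u)\le\Pi_p(\n(u))\,S(u)<\infty.
\]
\end{Th}

The \textit{second main result} solves Problem \ref{Pr}.

\begin{Th}\label{Th.2}
For every m.m.s. $\X$ and every $p\in[1,\infty)$ the following are equivalent:
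\begin{itemize}
\item[(1)] $\n_p(\X)<\infty$;
\item[(2)] for every $\Y$, every weakly Sobolev map $\X\to\Y$ belongs to $W^1_p(\X,\Y)$;
\item[(3)] the same holds for at least one infinite-dimensional Banach space $\Y$.
\end{itemize}
In this case $C_p(\X)=\Pi_p(\n_p(\X))$. In particular, $C_p(\X)=\n_p(\X)^{1/p}$ for $p\le2$.
\end{Th}

The \textit{third main result} evaluates the image dimension. Put $\dim\mu:=\inf\{\dim_HA:\mu(\X\setminus A)=0\}$.

\begin{Th}\label{Th.3}
Let $p\in[1,\infty)$.
\begin{itemize}
\item[(1)] Let $\alpha\in(0,1]$. If every $f\in W^1_p(\X)$ is $\alpha$-H\"older on each of countably many sets covering almost all of $\X$, then $\n_p(\X)\le\alpha^{-1}\dim\mu$.
\item[(2)] If $\X\in\mathcal A_p$, then $\lceil\dim\mu\rceil-1\le\n_p(\X)\le\lfloor\dim\mu\rfloor<\infty$. Moreover, $\n_p(\R^n)=n$, and $\n_p(\mathbb G)=Q-1$ for a nonabelian Carnot group $\mathbb G$ of homogeneous dimension $Q$.
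\item[(3)] We have $\n_p(\X)=\infty$ for the product of $[0,1]$ and the ternary Cantor set in $\R^2$, and for the Hilbert cube $\prod_j[0,2^{-j}]\subset\ell_2$, both with their natural product probability measures. The first space is Ahlfors regular, and the second supports a $(1,1)$-Poincar\'e inequality.
\end{itemize}
\end{Th}

Thus (P3) has a negative answer: neither doubling nor the Poincar\'e inequality can simply be deleted from \cite[Theorem 1.6]{T}. In our setting, both cases of Oleinik's theorem follow from Theorem \ref{Th.1}, \eqref{eq.nu} and Theorem \ref{Th.3}(1). For $p\le2$ the best constant is $n^{1/p}$ on $\R^n$, $3^{1/p}$ on the first Heisenberg group, and $\lfloor\dim\mu\rfloor^{1/p}$ on every $\X\in\mathcal A_p$ with noninteger $\dim\mu$.

The \textit{fourth main result} addresses (P2). In contrast with the one-dimensional case, continuity is not enough.

\begin{Th}\label{Th.4}
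Let $n\ge2$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. Call $u:\R^n\to\Y$ $\omega$-continuous if $\dd(u(x),u(x'))\le\omega(|x-x'|)$ for all $x\ne x'$.
\begin{itemize}
\item[(1)] If $\liminf_{t\to0}\omega(t)/t^\alpha<\infty$ for some $\alpha>0$, then every $\omega$-continuous weakly $BV$ map $u$ belongs to $BV(\R^n,\Y)$, and $E(u)\le\lfloor n/\alpha\rfloor S(u)$.
\item[(2)] Otherwise, for every infinite-dimensional Banach space $\Y$ there is a compactly supported $\omega$-continuous weakly $BV$ map that does not belong to $BV(\R^n,\Y)$.
\end{itemize}
\end{Th}

The proofs rest on the following ideas.
\begin{itemize}
\item[(I.1)] Lipschitz functions on disjoint compact subsets of the target can be folded and then glued. Hence energy is lost only when different points of one fiber of $u$ require different test functions.
\item[(I.2)] Averaging the energy over a fiber gives a seminorm of rank at most $\n(u)$. On each fiber, the loss is then bounded by the $p$-summing constant of a space of that dimension.
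\item[(I.3)] Conversely, a nonsingular map to $\R^N$ can be folded so that it sweeps one region of an $N$-dimensional normed space several times, in prescribed directions. In $\ell_\infty^N$, for example, each of the $N$ coordinate directions has unit speed, while $\sum_i|\partial_ih|\le1$ for every $1$-Lipschitz $h$.
\end{itemize}

Reduction to finite-dimensional targets goes back to Pavlov, and both it and the closed graph argument are used in \cite{T,O}. The rank bound relies on a theorem of G.~De~Philippis and F.~Rindler \cite{DR}. That theorem was applied to charts on metric measure spaces in \cite{DMR}. S.~Eriksson-Bique and M.~Murugan \cite{EM} combined it with lower semicontinuity to prove the energy image density conjecture, and our Proposition \ref{Prop.ac} is a fiber-averaged variant of their result.

\subsection{Open problems}
We do not characterize the metric spaces $\Y$ that are good targets for every $\X$. Among Banach spaces they are exactly the finite-dimensional ones, by the theorems above. We also do not compute $\Pi_p(N)$ exactly for $p>2$; this is a question of finite-dimensional geometry, see \cite{LN}.

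\section{Preliminaries}

We write $\ell^k_\infty=(\R^k,\|\cdot\|_\infty)$, denote the Euclidean norm by $|\cdot|$, and denote the standard basis by $e_1,\dots,e_k$. Normed spaces are pointed at $0$. We put $\tau(t):=\operatorname{dist}(t,2\mathbb Z)\in[0,1]$. Real Lipschitz functions are extended from subsets, with the same constant, by McShane's lemma.

\subsection{Summing constants}
We use the following classical facts \cite[Theorems 2.12, 2.18, 4.17]{DJT}.
\begin{itemize}
\item[(S1)] (Pietsch) For each subspace $V\subset\ell^k_\infty$ there are $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and $\|v\|_\infty^p\le\pi_p(V)^p\sum_i\lambda_i|v_i|^p$ for all $v\in V$.
\item[(S2)] (Dvoretzky--Rogers) The constants $\pi_p(V)$ of the finite-dimensional subspaces of an infinite-dimensional Banach space are unbounded.
\item[(S3)] $\pi_2(V)=\sqrt{\dim V}$.
\end{itemize}
By the Hahn--Banach theorem, $\pi_p(V)$ does not decrease when $V$ is enlarged. To check \eqref{eq.Pi}, apply (S3) to the vectors $\|v_j\|^{p/2-1}v_j$ and use $|\zeta(v)|^2\|v\|^{p-2}\le|\zeta(v)|^p$ for $\|\zeta\|\le1$. Equality is attained by the standard basis of $\ell_\infty^N$.

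\subsection{Normal currents}
Let $\mathbf N(\R^m)$ be the set of finite $\R^m$-valued measures on $\R^m$ whose distributional divergence is a finite measure. By $dT/d\nu$ we denote the density of the part of $T$ that is absolutely continuous with respect to $\nu$. We use \cite[Corollary 1.12]{DR} in the following form.

\begin{Prop}\label{Prop.DR}
Let $\nu$ be a finite measure on $\R^m$ and let $T_1,\dots,T_m\in\mathbf N(\R^m)$. If the vectors $\frac{dT_i}{d\nu}(y)$ are linearly independent for $\nu$-a.e. $y$ in a Borel set $A$, then $\nu\lfloor_A\ll\Le^m$.
\end{Prop}

\subsection{Sobolev and $BV$ functions}
The space $W^1_p(\X)$ is the Newtonian space \cite{HKST} modulo equality $\mu$-a.e. For $p>1$ it coincides with the test plan space used in \cite{T}, with the same minimal gradients \cite{AGS}. Up to the end of Section \ref{Sec.hide} we treat two settings at once:
\begin{itemize}
\item[(W)] $\F=W^1_p(\X)$ and $\Gamma(f)=|Df|_p^p\,\mu$;
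\item[(BV)] $\X=\R^n$, $p=1$, $\F=BV(\R^n)\cap C(\R^n)$ and $\Gamma(f)=|Df|$.
\end{itemize}
In (W) we fix Borel representatives; their choice is irrelevant. We put $\Gamma(f+c):=\Gamma(f)$ for constants $c$. For $f\in\F^k$ let
\[
\m_f:=\sum_i\Gamma(f_i),\qquad\nu_f:=f_\sharp\m_f.
\]
The spaces $W_p^1(\X)$ and $BV(\R^n)$ are complete in the norm $\|f\|_{L_p}+\Gamma(f)(\X)^{1/p}$. We also need three standard properties.
\begin{itemize}
\item[(F1)] $\Gamma(tf)=|t|^p\Gamma(f)$. The $p$-th roots of the densities of $\Gamma(f+g)$, $\Gamma(f)$, $\Gamma(g)$ with respect to a common dominating measure satisfy the triangle inequality a.e. If $f=g$ on an open set, then $\Gamma(f)=\Gamma(g)$ there.
\item[(F2)] If $f\in\F^k$ and $g:\ell^k_\infty\to\R$ is Lipschitz, then $g\circ f-g(0)\in\F$. If $g$ is $L$-Lipschitz on an open set $O$, then $\Gamma(g\circ f)\le L^p\m_f$ on $f^{-1}(O)$.
\item[(F3)] Let $f_j,f\in\F$, $f_j\to f$ in $L_p$, and $\Gamma(f_j)\le\M$ for a finite measure $\M$. Then $\Gamma(f)\le\M$ and $\Gamma(f)(\X)\le\liminf_j\Gamma(f_j)(\X)$.
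\end{itemize}
For (W) see \cite[Chapters 6, 7]{HKST}. In (F2), the function $L\max_i|Df_i|_p$ is a weak upper gradient of $g\circ f$ when $O=\R^k$, and the general case follows by extension and locality. In (F3), the functions $|Df_j|_p$ have a common majorant in $L_p$. They are therefore relatively weakly compact, also for $p=1$, and the lemmas of Mazur and Fuglede apply. For (BV), one uses mollification, the openness of $f^{-1}(O)$, and the lower semicontinuity of the variation on open sets.

If $g_j\to g$ pointwise on $\R^k$ with bounded Lipschitz constants, then (F3) applies to $g_j\circ f-g_j(0)$, by (F2) and dominated convergence.

We call $u:\X\to\Y$ a \textit{weak $\F$-map} if $h\circ u\in\F$ for all $h\in\LIP_1(\Y,\uy)$. In both settings
\[
S(u)^p=\sup_h\Gamma(h\circ u)(\X),\qquad E(u)^p=\inf\{\M(\X):\Gamma(h\circ u)\le\M\text{ for all }h\}.
\]
Nonsingular maps and $\n(u)$ are defined as before, and $\n(u)\le\dim_Hu(\X)$. The next observation appears in \cite{T,O}.

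\begin{Lm}\label{Lm.cg}
For every weak $\F$-map $u$ we have $S(u)<\infty$.
\end{Lm}

\begin{proof}
The linear map $h\mapsto h\circ u$ acts from the Banach space of Lipschitz functions vanishing at $\uy$ to $W^1_p(\X)$ or $BV(\R^n)$. It is continuous as a map to $L_p$, because $\dd(u,\uy)\in L_p$. Hence its graph is closed, and it is bounded.
\end{proof}

\section{Main technical tools}

In this section we fix $f\in\F^k$ and write $\m=\m_f$, $\nu=\nu_f$.

\begin{Lm}\label{Lm.chain}
There are seminorms $s_x\le\|\cdot\|_1$ on $\R^k$, Borel in $x\in\X$, with the following property. If $g:\R^k\to\R$ is Lipschitz, and is $C^1$ on an open set $O$, then
\begin{equation}\label{eq.chain}
\Gamma(g\circ f)=s_x\bigl(\nabla g(f(x))\bigr)^p\,\m\quad\text{on }f^{-1}(O).
\end{equation}
Moreover, for every $1$-Lipschitz $g:\ell_\infty^k\to\R$,
\begin{equation}\label{eq.max}
\Gamma(g\circ f)\le\max_is_x(e_i)^p\,\m=\bigvee_i\Gamma(f_i).
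\end{equation}
\end{Lm}

\begin{proof}
For Lipschitz $g$ put $[g]:=(d\Gamma(g\circ f)/d\m)^{1/p}$, and let $s_x(\xi):=[\langle\xi,\cdot\rangle](x)$ for $\xi\in\mathbb Q^k$. By (F1) and (F2), outside one $\m$-null set $s_x$ extends to a seminorm bounded by $\|\cdot\|_1$. On that set put $s_x:=0$.

Given $\eps>0$, cover $O$ by countably many open balls $B\subset O$, on each of which $\|\nabla g-\xi_B\|_1\le\eps$ for some $\xi_B\in\mathbb Q^k$. By (F1) and (F2),
\[
|[g]-s_x(\xi_B)|\le[g-\langle\xi_B,\cdot\rangle]\le\eps\quad\text{a.e. on }f^{-1}(B).
\]
Thus $|[g]-s_x(\nabla g(f(x)))|\le2\eps$ a.e. on $f^{-1}(O)$, which proves \eqref{eq.chain}. Since $s_x(\xi)\le\|\xi\|_1\max_is_x(e_i)$, we get \eqref{eq.max} for $g\in C^1$. The general case follows by mollification and (F3).
\end{proof}

Disintegrate $\m=\int\m_y\,d\nu(y)$, with probability measures $\m_y$ concentrated on $f^{-1}(y)$ for $\nu$-a.e. $y$. Define the \textit{averaged seminorms}
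\[
q_y(\xi):=\Bigl(\int s_x(\xi)^p\,d\m_y(x)\Bigr)^{1/p}\le\|\xi\|_1.
\]
For $g$ and $O$ as in Lemma \ref{Lm.chain} we obtain
\begin{equation}\label{eq.q}
f_\sharp\Gamma(g\circ f)=q_y(\nabla g(y))^p\,\nu\quad\text{on }O.
\end{equation}

\begin{Lm}\label{Lm.fold}
If $f$ is regarded as a map to $\ell_\infty^k$, then $\int\max_iq_y(e_i)^p\,d\nu(y)\le S(f)^p$.
\end{Lm}

\begin{proof}
Partition $\R^k$ into Borel sets $A_1,\dots,A_k$ such that on $A_i$ the maximum is attained at $i$. Let $K_i\subset A_i$ be compact. Choose $\eps>0$ and open sets $O_i\supset K_i$ at mutual $\ell_\infty$-distances at least $\eps$. Choose $a\in\R$ such that all the sets $\{y_i\in a+\eps\mathbb Z\}$ are $\nu$-null, and put
\[
g(y):=\eps\,\tau\bigl((y_i-a)/\eps\bigr),\qquad y\in O_i.
\]
This function is $1$-Lipschitz on each $O_i$ and takes values in $[0,\eps]$. Hence it is $1$-Lipschitz on $\bigcup_iO_i$, and we extend it to $\ell_\infty^k$. Near $\nu$-a.e. point of $K_i$ it is affine with gradient $\pm e_i$. By \eqref{eq.q}, $S(f)^p\ge\sum_i\int_{K_i}q_y(e_i)^p\,d\nu$. Inner regularity of $\nu$ finishes the proof.
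\end{proof}

\section{The rank of the averaged seminorms}

\begin{Prop}\label{Prop.ac}
Let $f\in\F^m$, and let $\sigma\le\nu_f$ be a measure on $\R^m$ such that
\[
\int|\nabla g|^p\,d\sigma\le\Gamma(g\circ f)(\X)\quad\text{for all }g\in C^1_c(\R^m).
\]
Then $\sigma\ll\Le^m$.
\end{Prop}

\begin{proof}
Put $\nu:=\nu_f$ and $\mathcal E(g):=m^{-1/2}\Gamma(g\circ f)(\X)^{1/p}$. Suppose that $\sigma(Z)>0$ for a Lebesgue null Borel set $Z$. Shrinking $Z$, we may assume that $d\sigma/d\nu$ is bounded away from zero on $Z$. By the hypothesis and \eqref{eq.q}, there is $c\in(0,1)$ such that
\begin{equation}\label{eq.two}
c\,\|\nabla g\|_{L_p(Z,\nu)}\le\mathcal E(g)\le\|\nabla g\|_{L_p(\nu)},\qquad g\in C_c^1(\R^m).
\end{equation}
Put $\eps:=c/16$.

\textit{Step 1.} Let $\{b_j\}$ be a countable dense subset of $\{dT/d\nu:T\in\mathbf N(\R^m)\}\subset L_1(\nu;\R^m)$. By Proposition \ref{Prop.DR}, for $\nu$-a.e. $y\in Z$ the vectors $b_j(y)$ lie in a hyperplane. For each such $y$, some $\xi$ from a fixed countable dense subset of the unit sphere satisfies $|\langle\xi,b_j(y)\rangle|\le\eps|b_j(y)|$ for all $j$. Hence there are one unit vector $\xi$ and a compact set $K\subset Z$ with $a:=\nu(K)^{1/p}>0$ such that, by density,
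\begin{equation}\label{eq.cone}
|\langle\xi,dT/d\nu\rangle|\le\eps\,|dT/d\nu|\quad\nu\text{-a.e. on }K,\text{ for each }T\in\mathbf N(\R^m).
\end{equation}

\textit{Step 2.} Take $\eta\in C_c^1(\R^m)$ with $0\le\eta\le1$, $\eta=1$ near $K$, and $\nu(\supp\eta\setminus K)\le(\eps a/2)^p$. Fix $t\ge\sup|\nabla\eta|$ and let
\[
g_0(y):=t^{-1}\eta(y)\sin(t\langle\xi,y\rangle+\theta).
\]
Then $|\nabla g_0|\le2$ and $\|\nabla g_0\|_{L_p(\R^m\setminus K,\nu)}\le\eps a$. On $K$ we have $\nabla g_0=\cos(t\langle\xi,y\rangle+\theta)\,\xi$. Since $|\cos|+|\sin|\ge1$, we can choose $\theta\in\{0,\pi/2\}$ with $\|\nabla g_0\|_{L_p(K,\nu)}\ge a/2$. By \eqref{eq.two}, $\mathcal E(g_0)\ge ca/2$.

\textit{Step 3.} On the symmetric convex set
\[
\mathcal C:=\{g\in C^1_c(\R^m):\sup|\nabla g|\le16,\ \|\nabla g\|_{L_p(\nu)}\le ca/4\}
\]
we have $\mathcal E\le ca/4$. By (F3), $g_0$ is not in the uniform closure of $\mathcal C$. Separation in $C_0(\R^m)$ gives a finite signed measure $\lambda$ with $\int g_0\,d\lambda>1$ and
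\[
\Bigl|\int g\,d\lambda\Bigr|\le\max\Bigl\{\frac{\sup|\nabla g|}{16},\ \frac{4}{ca}\|\nabla g\|_{L_p(\nu)}\Bigr\},\qquad g\in C_c^1(\R^m).
\]
Extend the functional $(\nabla g,\nabla g)\mapsto\int g\,d\lambda$ to $C_0(\R^m;\R^m)\times L_p(\nu;\R^m)$ by the Hahn--Banach theorem. With $p'$ the conjugate exponent, we get a vector measure $R$ and a vector field $b$ such that
\[
\int g\,d\lambda=\int\langle\nabla g,dR\rangle+\int\langle\nabla g,b\rangle\,d\nu,\qquad|R|(\R^m)\le\frac1{16},\qquad\|b\|_{L_{p'}(\nu)}\le\frac4{ca}.
\]

\textit{Step 4.} The measure $T:=R+b\nu$ has divergence $-\lambda$, so \eqref{eq.cone} applies to it. This gives $|\langle\xi,b\rangle|\le\eps|b|+2|dR/d\nu|$ a.e. on $K$. By Step 2 and H\"older's inequality,
\[
1<\int g_0\,d\lambda\le\frac2{16}+\Bigl(\eps a\|b\|_{L_{p'}(\nu)}+\frac2{16}\Bigr)+\eps a\|b\|_{L_{p'}(\nu)}\le\frac14+\frac{8\eps}{c}=\frac34.
\]
This is a contradiction.
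\end{proof}

\begin{Ca}\label{Ca.rank}
Let $f\in\F^k$ and $N\ge0$. Assume that no subfamily $f_I=(f_i)_{i\in I}$ with $|I|=N+1$ is nonsingular. Then $V_y:=(\ker q_y)^\perp$ has dimension at most $N$ for $\nu_f$-a.e. $y$.
\end{Ca}

\begin{proof}
If $\dim V_y>N$, then $q_y$ is a norm on some coordinate subspace $\R^I$ with $|I|=N+1$. So, if the claim fails, there are such an $I$, a number $c>0$ and a Borel set $A$ with $\nu_f(A)>0$ such that $q_y(\xi)\ge c|\xi|$ for all $y\in A$ and $\xi\in\R^I$. Let $\operatorname{pr}_I$ be the projection onto $\R^I$, and put $\sigma:=c^p(\operatorname{pr}_I)_\sharp(\nu_f\lfloor_A)\neq0$. By \eqref{eq.q},
\[
\sigma\le(\operatorname{pr}_I)_\sharp\Bigl(\sum_{i\in I}q_y(e_i)^p\nu_f\Bigr)=\nu_{f_I},\qquad\int|\nabla g|^p\,d\sigma\le\Gamma(g\circ f_I)(\X)\quad\text{for }g\in C^1_c(\R^I).
\]
By Proposition \ref{Prop.ac}, $\sigma\ll\Le^{N+1}$. Hence $f_I$ is nonsingular, a contradiction.
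\end{proof}

\section{Proof of the first main result}

We prove the inequality of Theorem \ref{Th.1} for every weak $\F$-map $u$ with $N:=\n(u)<\infty$, in both settings.

\begin{proof}[Proof of Theorem \ref{Th.1}]
\textit{Step 1.} Let $\{y_i\}$ be a dense sequence in $u(\X)\cup\{\uy\}$ with $y_1=\uy$, and put $f_i:=\dd(u,y_i)-\dd(\uy,y_i)\in\F$. Fix $k$ and let $f=(f_1,\dots,f_k)$. This is the composition of $u$ with a $1$-Lipschitz map to $\ell^k_\infty$. Hence $S(f)\le S(u)$, and Corollary \ref{Ca.rank} gives $\dim V_y\le N$ for $\nu_f$-a.e. $y$.

\textit{Step 2.} Fix such a $y$, and take the weights $\lambda_j$ given by (S1) for $V_y\subset\ell^k_\infty$. Testing on a basis of $\ker q_y$ shows that $s_x$ vanishes on $\ker q_y$ for $\m_y$-a.e. $x$. For such an $x$ and any $i$, the Hahn--Banach theorem gives $v\in\R^k$ with $v_i=s_x(e_i)$ and $|\langle\xi,v\rangle|\le s_x(\xi)$ for all $\xi$. Then $v\in V_y$, and therefore
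\[
s_x(e_i)^p\le\|v\|_\infty^p\le\Pi_p(N)^p\sum_j\lambda_js_x(e_j)^p.
\]
Taking the maximum over $i$ and integrating, we get
\[
\int\max_is_x(e_i)^p\,d\m_y(x)\le\Pi_p(N)^p\max_jq_y(e_j)^p.
\]
Now integrate in $y$ and use Lemma \ref{Lm.fold}. The measure $\M_k:=\bigvee_{i\le k}\Gamma(f_i)$ satisfies
\[
\M_k(\X)\le\Pi_p(N)^pS(u)^p.
\]

\textit{Step 3.} The measures $\M_k$ increase to a measure $\M$ with the same bound, which is finite by Lemma \ref{Lm.cg}. Given $h\in\LIP_1(\Y,\uy)$, put
\[
g_k(t):=\min_{i\le k}\bigl(h(y_i)+\dd(\uy,y_i)+t_i\bigr),\qquad t\in\ell^k_\infty.
\]
This function is $1$-Lipschitz and $g_k(0)=0$. The functions $g_k(f_1,\dots,f_k)=\min_{i\le k}(h(y_i)+\dd(u,y_i))$ converge pointwise to $h\circ u$ and are dominated by $\dd(u,\uy)\in L_p$. By \eqref{eq.max} and (F3), $\Gamma(h\circ u)\le\M$. Thus $E(u)^p\le\M(\X)\le\Pi_p(N)^pS(u)^p$.
\end{proof}

As a consequence, \cite[Theorem 1.5]{T} holds with explicit constants and without the maximal function.

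\begin{Ca}
Let $1\le\n_p(\X)<\infty$ and $C:=3\Pi_p(\n_p(\X))^p$. For each $u\in W^1_p(\X,\Y)$ there are $h\in\LIP_1(\Y,\uy)$ and a Borel set $A$ such that
\[
|Du|_p^p\le C|D(h\circ u)|_p^p\ \text{ a.e. on }A,\qquad\int_\X|Du|_p^p\,d\mu\le C\int_A|Du|_p^p\,d\mu.
\]
\end{Ca}

\begin{proof}
Choose $h$ with $\Gamma(h\circ u)(\X)\ge2E(u)^p/C$, and let $A$ be the set where the first inequality holds. Then $\Gamma(h\circ u)(\X\setminus A)\le E(u)^p/C$, so $\int_A|Du|_p^p\,d\mu\ge\Gamma(h\circ u)(A)\ge E(u)^p/C$.
\end{proof}

\section{Hiding energy from Lipschitz functions}\label{Sec.hide}

The following construction gives both the sharpness of the constant and the counterexamples.

\begin{Prop}\label{Prop.hide}
Let $f\in\F^N$ be nonsingular, let $V$ be an $N$-dimensional normed space, and let $0<c<\pi_p(V)$. There is $L>0$ such that, for every $\eps>0$, some $L$-Lipschitz map $\Phi:\ell_\infty^N\to V$ satisfies
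\[
\Phi(0)=0,\qquad\sup\|\Phi\|\le\eps,\qquad S(\Phi\circ f)\le1,\qquad E(\Phi\circ f)\ge c.
\]
\end{Prop}

\begin{proof}
\textit{Step 1.} Choose $\vartheta<1$ and finitely many nonzero $v_j\in V$ such that $\sum_j\|v_j\|^p>c^p$ and $\sum_j|\zeta(v_j)|^p\le\vartheta$ whenever $\|\zeta\|_{V^*}\le1$. Fix a Lebesgue measure on $V$ and a bounded open set $\Omega\subset V$ of measure $1$. For each $j$, take a fine lattice whose first generator is a positive multiple of $v_j$, and keep its cells contained in $\Omega$. They fill as large a part of $\Omega$ as we wish.

List the cells, for all $j$ together, as $P_i=z_i+A_i[0,1]^N$. Here $A_i:\R^N\to V$ is a linear isomorphism and $A_ie_1=t_iw_i$, where $t_i>0$ and $w_i$ is the vector $v_j$ from which the cell came. For fine enough lattices,
\begin{equation}\label{eq.cells}
\sum_i|P_i|\,\|w_i\|^p>c^p,\qquad\sum_i\int_{P_i}|\zeta_z(w_i)|^p\,dz\le\vartheta
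\end{equation}
for every Borel map $z\mapsto\zeta_z$ into the unit ball of $V^*$. The second inequality holds because a.e. $z\in\Omega$ lies in at most one cell for each $j$.

\textit{Step 2.} Let $\nu=\nu_f$. Since $\nu=\sum_jq_y(e_j)^p\nu$, after renumbering the coordinates we may assume that $q_y(e_1)^p\nu$ has a nonzero absolutely continuous part $\varphi\Le^N$. Choose disjoint compact sets $K_i\subset\R^N\setminus\{0\}$, one for each cell, with $\nu\lfloor_{K_i}\ll\Le^N$ and $\int_{K_i}\varphi>0$. Define $a_i>0$ by
\begin{equation}\label{eq.a}
a_i^p\int_{K_i}\varphi(y)\,dy=|P_i|.
\end{equation}
Given $\delta\in(0,1)$, take smooth functions $0\le\eta_i\le1$ with disjoint compact supports avoiding $0$, such that $\eta_i=1$ near $K_i$ and $\nu(\supp\eta_i\setminus K_i)<\delta$. For $l\in\mathbb N$ put
\[
\Psi_i(y):=z_i+A_i\bigl(\tau(a_iy_1/t_i),\tau(\delta y_2),\dots,\tau(\delta y_N)\bigr),\qquad\Phi_l(y):=\frac1l\sum_i\eta_i(y)\Psi_i(ly).
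\]
Then $\Phi_l(0)=0$ and $\sup\|\Phi_l\|\to0$. For $l\ge l(\delta)$, the map $\Phi_l$ is $L$-Lipschitz with $L$ independent of $\delta$ and $l$. Near $\nu$-a.e. point of $K_i$ it is affine, with $\partial_1\Phi_l=\pm a_iw_i$ and $\partial_j\Phi_l=\pm\delta A_ie_j$ for $j\ge2$.

\textit{Step 3.} Let $h\in\LIP_1(V,0)\cap C^1(V)$, and let $\zeta_z$ be the differential of $h$ at $z/l$. By \eqref{eq.q} and the bound $q_y\le\|\cdot\|_1$,
\begin{equation}\label{eq.piece}
\Gamma(h\circ\Phi_l\circ f)(f^{-1}(K_i))=a_i^p\int_{K_i}|\zeta_{\Psi_i(ly)}(w_i)|^p\varphi(y)\,dy+O(\delta).
\end{equation}
By (F2), the complement of $\bigcup_if^{-1}(K_i)$ contributes $O(\delta)$. The implied constants do not depend on $\delta$, $h$ or $l\ge l(\delta)$.

The map $y\mapsto\Psi_i(ly)$ is periodic. It sends the normalized Lebesgue measure of each period box to the normalized Lebesgue measure of $P_i$. Let $\varphi_{i,l}$ be obtained by averaging $\varphi\chi_{K_i}$ over these boxes. For fixed $\delta$ we have $\varphi_{i,l}\to\varphi\chi_{K_i}$ in $L_1(\R^N)$ as $l\to\infty$. Replacing $\varphi\chi_{K_i}$ by $\varphi_{i,l}$ in \eqref{eq.piece} and using \eqref{eq.a}, \eqref{eq.cells}, we get, uniformly in $h$,
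\[
\Gamma(h\circ\Phi_l\circ f)(\X)=\sum_i\int_{P_i}|\zeta_z(w_i)|^p\,dz+O(\delta)+o(1)\le\vartheta+O(\delta)+o(1).
\]
By mollification and (F3), the same upper bound holds for $S(\Phi_l\circ f)^p$.

\textit{Step 4.} For each $i$, apply \eqref{eq.piece} to a linear functional $h_i$ of norm one with $h_i(w_i)=\|w_i\|$. The sets $f^{-1}(K_i)$ are disjoint, so \eqref{eq.a} gives
\[
E(\Phi_l\circ f)^p\ge\sum_i|P_i|\,\|w_i\|^p-O(\delta).
\]
In view of \eqref{eq.cells}, it remains to fix a small $\delta$ and then take $\Phi:=\Phi_l$ with $l$ large.
\end{proof}

\begin{Lm}\label{Lm.sum}
Let $B_j\subset\X$ be disjoint open balls. Let $f^j\in\F^{N_j}$ be nonsingular, with $\supp f^j\subset B_j$ and $N_j\to\infty$. Then for every infinite-dimensional Banach space $\Y$ there is a weak $\F$-map $u:\X\to\Y$ that vanishes outside $\bigcup_jB_j$ and has $E(u)=\infty$.

If, in addition, each $f^j$ is H\"older and $\omega$ is as in Theorem \ref{Th.4}(2), then $u$ can be chosen $\omega$-continuous.
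\end{Lm}

\begin{proof}
By (S2), after passing to a subsequence we find subspaces $V_j\subset\Y$ with $\dim V_j=N_j$ and $\pi_p(V_j)>4^j$. Apply Proposition \ref{Prop.hide} with $c=4^j$ and multiply the resulting map by $2^{-j}$. This gives $u_j=\Phi^j\circ f^j$ with
\[
S(u_j)\le2^{-j},\qquad E(u_j)\ge2^j,\qquad\sup\|u_j\|\le\eps_j.
\]
Here $\eps_j$ is as small as we wish, and the bound on the Lipschitz constant of $\Phi^j$ does not depend on it. By McShane's lemma, $S$ and $E$ are the same for the targets $V_j$ and $\Y$. We require $\eps_j(1+\mu(B_j)^{1/p})\le2^{-j}$ and put $u:=\sum_ju_j$.

The supports are disjoint, so $h\circ u=\sum_jh\circ u_j$ for $h\in\LIP_1(\Y,0)$. This series converges uniformly, and also absolutely in $W^1_p(\X)$ or $BV(\R^n)$. Hence $u$ is a weak $\F$-map. By the locality in (F1), $\Gamma(h\circ u_j)=\Gamma(h\circ u)\lfloor_{B_j}$. Therefore $E(u)\ge E(u_j)\ge2^j$ for all $j$.

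If $f^j$ is $\alpha_j$-H\"older, then $\|u_j(x)-u_j(x')\|\le\min\{2\eps_j,H_jt^{\alpha_j}\}$, where $t=\rho(x,x')$ and $H_j$ does not depend on $\eps_j$. Since $\omega(t)/t^{\alpha_j}\to\infty$ as $t\to0$, this is at most $2^{-j}\omega(t)$ for all $t>0$ once $\eps_j$ is small enough. Summing over $j\ge1$ proves the last claim.
\end{proof}

\section{Proof of the second main result}

\begin{proof}[Proof of Theorem \ref{Th.2}]
\textit{Step 1.} Let $N:=\n_p(\X)<\infty$. Theorem \ref{Th.1} and \eqref{eq.nu} give (2) and $C_p(\X)\le\Pi_p(N)$. For $N=0$ both sides vanish. For $N\ge1$ there is a nonsingular $f\in W^1_p(\X)^N$, and Proposition \ref{Prop.hide} gives $C_p(\X)\ge\pi_p(V)$ for every $N$-dimensional $V$. Hence $C_p(\X)=\Pi_p(N)$. The implication (2)$\Rightarrow$(3) is trivial.

\textit{Step 2.} Let $\n_p(\X)=\infty$, and take nonsingular $g^j\in W^1_p(\X)^{N_j}$ with $N_j\to\infty$. Restricting $\m_{g^j}$ to the preimage of a suitable Borel set, we get a nonzero measure $\lambda_j\le\m_{g^j}$ with $g^j_\sharp\lambda_j\ll\Le^{N_j}$. It has no atoms, so its support is infinite. We can therefore choose distinct points $x_j\in\supp\lambda_j$. After passing to a subsequence, each $x_j$ is isolated among these points, so there are disjoint balls $B_j$ centered at $x_j$.

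Let $\eta_j$ be a Lipschitz function supported in $B_j$ and equal to $1$ on an open neighborhood $U_j$ of $x_j$. Then $f^j:=\eta_jg^j\in W^1_p(\X)^{N_j}$, and $\nu_{f^j}\ge g^j_\sharp(\lambda_j\lfloor_{U_j})\ne0$ by locality. Thus $f^j$ is nonsingular. By Lemma \ref{Lm.sum}, (3) fails.
\end{proof}

\section{Proof of the third main result}

We first construct nonsingular maps. We use the potential-theoretic method familiar from projection theorems; see \cite[Chapter 9]{Mat}.

\begin{Lm}\label{Lm.random}
If $\X\in\mathcal A_p$ and $N$ is an integer with $1\le N<\dim\mu$, then $\n_p(\X)\ge N$.
\end{Lm}

\begin{proof}
\textit{Step 1.} Fix $N<s'<s<\dim\mu$. By the $5B$-covering lemma, the set where $\limsup_{r\to0}r^{-s}\mu(B_r(x))=\infty$ is $\mathcal H^s$-null. Its complement therefore has positive measure. So there is a compact set $K$ with $\mu(K)>0$, $\operatorname{diam}K\le1$, and $\mu(B_r(x))\le Cr^s$ for $x\in K$, $r\le2$. In particular,
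\begin{equation}\label{eq.pot}
\int_K\int_K\rho(x,x')^{-s'}\,d\mu(x)\,d\mu(x')<\infty.
\end{equation}

\textit{Step 2.} Let $x_0$ be a density point of $K$ and let $g:=(1-\rho(x_0,\cdot))_+$. We claim that $|Dg|_p$ does not vanish a.e. on $K$. The Poincar\'e inequality holds with minimal weak upper gradients, by the density of Lipschitz functions in energy \cite{EB}. If the claim failed, then, since $|Dg|_p\le1$, the mean oscillation of $g$ on $B_r(x_0)$ would be $o(r)$.

On the other hand, the Poincar\'e inequality makes $\X$ connected, so for small $r$ there is $x_1$ with $\rho(x_0,x_1)=r/2$. The balls $B_{r/8}(x_0)$ and $B_{r/8}(x_1)$ have measures comparable to $\mu(B_r(x_0))$, and the values of $g$ on them differ by at least $r/4$. This proves the claim.

\textit{Step 3.} Let $Z_k$ be a maximal $2^{-k}$-separated subset of $K$. Let $\xi_{k,z}$ be independent random vectors, uniformly distributed in $[0,1]^N$, and put
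\[
F:=\sum_{k\ge1}k^{-2}\sum_{z\in Z_k}\bigl(2^{1-k}-\rho(\cdot,z)\bigr)_+\,\xi_{k,z}.
\]
By doubling, the supports of the terms with a given $k$ have uniformly bounded overlap. Hence $F$ is Lipschitz with bounded support. Let $G$ be either $F$ or $F+ge_1$.

For distinct $x,x'\in K$, choose $k$ with $2^{2-k}\le\rho(x,x')<2^{3-k}$ and $z\in Z_k$ with $\rho(x,z)<2^{-k}$. The coefficient of $\xi_{k,z}$ in $G(x)-G(x')$ is at least $k^{-2}2^{-k}$. Conditioning on the other vectors gives
\[
\mathbb P\bigl(|G(x)-G(x')|\le r\bigr)\le(2rk^22^k)^N\le Cr^N\rho(x,x')^{-s'}.
\]
By \eqref{eq.pot} and Fatou's lemma, the measure $\sigma:=G_\sharp(\mu\lfloor_K)$ almost surely satisfies $\liminf_{r\to0}r^{-N}\sigma(B_r(y))<\infty$ for $\sigma$-a.e. $y$. Hence $\sigma\ll\Le^N$ \cite[Theorem 2.12]{Mat}.

Fix a realization for which this holds for both choices of $G$. By Step 2, for at least one of them $|DG_1|_p$ does not vanish a.e. on $K$. That map $G$ is nonsingular.
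\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.3}]
(1) Each $f\in W^1_p(\X)^N$ maps some set of full measure onto a set of Hausdorff dimension at most $\alpha^{-1}\dim\mu$. Hence $\nu_f$ is singular if $N>\alpha^{-1}\dim\mu$.

(2) Local doubling gives $\dim\mu<\infty$, and Sobolev functions have the Lusin--Lipschitz property \cite[Sections 8.1, 8.2]{HKST}. So the two bounds follow from (1) and Lemma \ref{Lm.random}. On $\R^n$, the identity multiplied by a cutoff function is nonsingular.

For $\mathbb G$ we have $\dim\mu=Q$. By the Lusin--Lipschitz property and extension, it remains to show that each Lipschitz map $f:\mathbb G\to\R^Q$ has a null image. By Pansu's theorem \cite{Pa}, $f$ is differentiable a.e. Its differential vanishes on the commutator subgroup, so it has rank less than $Q$. Thus $\Le^Q(f(B_r(x)))=o(r^Q)$ at each point of differentiability. By the $5B$-covering lemma, the image of these points is null. The remaining set is $\mathcal H^Q$-null, and so is its image.

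(3) In the first example let $f(t,z):=(t,\theta(z))$, where $\theta$ is a Borel map sending the Cantor measure to the Lebesgue measure on $[0,1]^{N-1}$. The function $\theta(z)$ is constant along every curve, so its components have zero upper gradient. By Fubini's theorem, $|Df_1|_p=1$. Hence $\nu_f=\Le^N\lfloor_{[0,1]^N}$, for any $N\ge2$. The space is a product of Ahlfors regular spaces, so it is Ahlfors regular.

On the Hilbert cube, the first $N$ coordinates likewise have unit gradients and form a nonsingular map. The projection of a ball of radius $r$ to these coordinates is convex and has diameter at most $2r$. On a convex domain, the $L_1$-Poincar\'e constant is at most half the diameter, in every dimension \cite{AD}. Apply this to a Lipschitz function in the first $N$ variables, integrate over the others, and let $N\to\infty$. Since spheres are null, this gives the $(1,1)$-Poincar\'e inequality on the ball.
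\end{proof}

\section{Proof of the fourth main result}

The Cantor part of the derivative of a continuous $BV$ map can reproduce the first example of Theorem \ref{Th.3}(3).

\begin{Lm}\label{Lm.BV}
For all $n,N\ge2$ and every ball $B\subset\R^n$ there is a nonsingular H\"older map $f\in BV(\R^n)^N$ supported in $B$.
\end{Lm}

\begin{proof}
Let $\gamma:[0,1]\to[0,1]^{N-1}$ be a measure-preserving Peano curve that is H\"older with exponent $\beta=1/(N-1)$ \cite{Mi}. Extend it to $\R$ by constants. For a standard mollifier $\psi$, put $H(s,r):=(\gamma*\psi_r)(s)$ and $H(s,0):=\gamma(s)$. Then $H$ is $\beta$-H\"older on $\R\times[0,\infty)$, and $|\nabla H(s,r)|\le Cr^{\beta-1}$.

Choose $\theta\in(0,1/2)$ with $2\theta^\beta<1$. Let $\mathcal K\subset[0,1]$ be the symmetric Cantor set with ratio $\theta$, and let $\kappa:\R\to[0,1]$ be its Cantor function, which is H\"older. Put $\delta(t):=\operatorname{dist}(t,\mathcal K)$. Summing over the gaps, we get
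\[
\int_0^1\delta(t)^{\beta-1}\,dt\le C\sum_j2^j\theta^{j\beta}<\infty.
\]
The H\"older map $F(x):=H(x_2,\delta(x_1))$ is the uniform limit, as $\eps\to0$, of the Lipschitz maps $H(x_2,\max\{\delta(x_1),\eps\})$. Their gradients are dominated by the locally integrable function $C\delta(x_1)^{\beta-1}$. Hence $F$ is locally $BV$.

Put $f(x):=\eta(x)(\kappa(x_1),F(x))$, where $\eta\in C_c^\infty(\R^n)$ equals $1$ near $[0,1]^n$. On this cube $|Df_1|=D\kappa\otimes\Le^{n-1}$. This measure is concentrated on $\{x_1\in\mathcal K\}$, where $f(x)=(\kappa(x_1),\gamma(x_2))$. Therefore $\nu_f\ge\Le^N\lfloor_{[0,1]^N}$. A translation and a dilation move the support into $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.4}]
(1) A cube is covered by $Ct^{-n}$ sets of diameter at most $t$. Along a sequence $t\to0$, their images have diameter at most $Ct^\alpha$. Hence $\n(u)\le\dim_Hu(\R^n)\le n/\alpha$. Now apply Theorem \ref{Th.1} in the setting (BV), together with $\Pi_1(N)=N$.

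(2) Choose disjoint balls $B_j$ inside the unit ball, and take the maps $f^j$ given by Lemma \ref{Lm.BV} with $N=j+1$. Lemma \ref{Lm.sum} provides the required map.
\end{proof}

\end{document}
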